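# Asymptotic independence of lattice points near a circle: a proof of the Lester–Wigman conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Order by angle the lattice points in an annulus of large radius and fixed width. We determine exactly when the radial positions of finitely many of them, at prescribed index distances, are asymptotically independent. This proves both conjectures of Lester and Wigman. We also obtain a rate of decay for the correlations, and extend their main theorem from the range $k\le R^{1/2-o(1)}$ to $k=o(R)$.

## 1. Introduction

Fix an open interval $I$ of length $w>1$. Write $\mathbb T=\mathbb R/2\pi\mathbb Z$, $e_\theta=(\cos\theta,\sin\theta)$ and
$$\Gamma_R=\{\lambda\in\mathbb Z^2:|\lambda|-R\in I\},\qquad K=\#\Gamma_R .$$
List the points periodically as $\lambda_j=(R+r_j)e_{\theta_j}$, $j\in\mathbb Z$, with $\theta_j$ nondecreasing and $\theta_{j+K}=\theta_j+2\pi$. We break ties by modulus. Only $O(1)$ points are tied, so this convention is immaterial. Rotational symmetry gives $4\mid K$ and $r_{j+K/4}=r_j$. The symbols $\mathbb E$ and $\mathbb P$ refer to a uniformly random $j \bmod K$.

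Motivated by the probabilistic heuristic for Hardy's conjecture in the circle problem, Lester and Wigman [LW] took $I=(-1/\sqrt2,1/\sqrt2)$. They studied the area $\mathcal A_R(\lambda)$ of the part of $\lambda+[-\frac12,\frac12]^2$ inside the disc of radius $R$. By [LW, §4],
$$\mathcal A_R(\lambda_j)=\mathcal A(\theta_j,r_j)+O(1/R),\qquad \mathcal A(\theta,r)=\operatorname{area}\{x\in[-\tfrac12,\tfrac12]^2:\langle x,e_\theta\rangle\le -r\}.\tag{1.1}$$
The function $\mathcal A-\frac12$ is Lipschitz and odd in $r$. Put
$$C_k(R)=\mathbb E\,\mathcal A_R(\lambda_j)\mathcal A_R(\lambda_{j+k})-\tfrac14 .$$
Lester and Wigman proved that $C_k=\lim_{R\to\infty}C_k(R)$ exists, and made two conjectures.

* **Vanishing Correlation Conjecture** [LW, Conjecture 1.3]: $C_k\to0$.
* **Independence conjecture** [LW, Conjecture 2.3]: as $R\to\infty$ and then $k\to\infty$, the pair $(\mathcal A_R(\lambda_j),\mathcal A_R(\lambda_{j+k}))$ converges in law to $(\mathcal A(\theta,x_1),\mathcal A(\theta,x_2))$, where $(\theta,x_1,x_2)$ is uniform on $\mathbb T\times I^2$.

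### Previous results

Lester and Wigman proved averaged versions of these statements. The $C_k$ tend to zero in Cesàro mean, and the predicted law holds after averaging over $M\le k\le M+L$, where $M^{1/2+o(1)}\le L\le M\le R^{1/10-o(1)}$ [LW, Theorems 1.4, 2.4]. Their main result [LW, Theorems 1.5, 2.5] is an analogue in which the angular distance is prescribed instead of the index distance. It treats the window $[k/\mathcal K,(k+2\pi)/\mathcal K]$, where $\mathcal K=\sqrt8\pi R$, for $k\to\infty$ with $k\le R^{1/2-o(1)}$.

Bordignon and Kurlberg [BK] considered a different sequence, the unit squares that meet the circle. They proved that its area correlations vanish for $k\to\infty$ with $k=O(R^{1-\varepsilon})$. They note that the extra points of $\Gamma_R$ reshuffle the ordering in a way that appears difficult to exploit. To my knowledge, both conjectures have remained open.

### New results

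**Theorem A.** Fix $d\ge1$. Let $R\to\infty$ along any sequence, and let $k_1,\dots,k_d$ be integers depending on $R$. Then $(\theta_j,r_{j+k_1},\dots,r_{j+k_d})$ converges in law to the uniform distribution on $\mathbb T\times I^d$ if and only if
$$\operatorname{dist}\big(k_a-k_b,\tfrac K4\mathbb Z\big)\to\infty\qquad\text{for all }a\ne b.\tag{1.2}$$
In particular, the independence conjecture is true.

Theorem A has no averaging over the lags. It covers correlations of every order, and it allows lags comparable to $R$.

**Theorem B.** Let $f,g$ be Lipschitz functions on $\mathbb T\times\bar I$ with $\int_If(\theta,r)\,dr=\int_Ig(\theta,r)\,dr=0$ for all $\theta$. If $Y=\min(k,R/k)\ge16$, then
$$\mathbb E\,f(\theta_j,r_j)\,g(\theta_{j+k},r_{j+k})\ll_{f,g,I}\frac{(\log\log Y)^2}{(\log Y)^{1/4}}.$$
The same bound holds for $C_k(R)$. Hence
$$C_k\ll\frac{(\log\log k)^2}{(\log k)^{1/4}},$$
and the Vanishing Correlation Conjecture is true.

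**Theorem C.** Suppose that $\beta=\beta(R)$ satisfies $R\,|e^{\mathrm i\beta}-\zeta|\to\infty$ for every $\zeta\in\mathbb Q(\mathrm i)$. Then, for fixed $\ell>0$ and continuous $F$ on $\mathbb T\times\bar I^2$,
$$\frac1K\sum_{\substack{j,j'\bmod K\\ \theta_{j'}-\theta_j\in[\beta,\beta+\ell/R]\bmod2\pi}}F(\theta_j,r_j,r_{j'})\longrightarrow w\ell\cdot(\text{mean value of }F).$$

With $\beta=k/\mathcal K$ and $\ell=1/\sqrt2$, this extends [LW, Theorems 1.5, 2.5] to all $k\to\infty$ with $k=o(R)$.

We do not claim that the rate in Theorem B is sharp, and these results give no new bound for the error term in the circle problem.

### Method

Near a rational direction, the annulus is crossed by either $n$ or $n+1$ lattice lines of that direction. The sequence $(r_j)$ is then locally almost periodic, with period $n$ or $n+1$. If the periods near $j$ and near $j+k$ differ, the two stretches slide past each other and decorrelate. This is the mechanism behind the weak mixing arguments of Katok and Stepin [KS]. Our main task, in §3, is to show that for each individual $k$ and most $j$, some rational direction produces different periods.

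For lags comparable to $R$, we show in §4 that the limiting maps in two different directions are disjoint. We use the familiar strategy of finding times that are rigid for only one of them; compare [Ch].

### Notation

After translating $R$, we assume that $I=(0,w)$, and we take $R$ large. Implied constants may depend on $w$, $d$ and the test functions. We write $\|t\|$ for the distance from $t$ to $\mathbb Z$. Rotation by $\beta$ is $\mathrm{Rot}_\beta$, and $v^\perp=\mathrm{Rot}_{\pi/2}v$. Finally,
$$u_\theta=e_\theta^\perp,\qquad \vartheta_m=\arg m,\qquad s_j=R\theta_j,\qquad \kappa=6/\pi^2 .$$

## 2. Counting lemmas

An interval of length $t$ contains $O(t+1)$ of the $s_j$. Also $s_{j+1}-s_j\ll1$. Indeed, near any point of the circle, either the vertical or the horizontal grid lines cross the annulus in segments of length between $w>1$ and $O(1)$. Thus $K\asymp R$, and $s_{j+h}-s_j\asymp h$ for large $h$.

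For $H\ge2$ put
$$D_H(\theta)=1+\sum_{1\le h\le H}\frac1h\min\big(H,\|h\alpha\|^{-1}\big),\qquad \alpha=\min(|\tan\theta|,|\cot\theta|).$$
Let $\mathcal R$ be a rectangle with a side of length $O(1)$ parallel to $e_\theta$ and a side of length $O(H)$ parallel to $u_\theta$. Then
$$\#(\mathcal R\cap\mathbb Z^2)=\operatorname{area}\mathcal R+O(D_H(\theta)),\qquad \int_{\mathbb T}D_H(\theta)\,d\theta\ll\log^2H.\tag{2.1}$$
To see the first estimate, count by columns or by rows. All but $O(1)$ of those that meet $\mathcal R$ do so in segments of equal length, whose endpoints form a progression with difference $\pm\alpha$. The Erdős–Turán inequality then applies. The second estimate follows by termwise integration.

**Lemma 2.1.**

(a) Let $2\le H\le R^{1/3}$, and let $f$ be Lipschitz with $\int_If(\theta,r)\,dr=0$ for all $\theta$. Then
$$\mathbb E\max_{|h|\le H}|s_{j+h}-s_j-h/w|\ll\log^2H,\qquad \mathbb E\Big|\sum_{0\le h<H}f(\theta_{j+h},r_{j+h})\Big|\ll\log^2H .$$

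(b) For all $H\ge2$ and $0\le h\le H$, we have $\mathbb E|s_{j+h}-s_j-h/w|\ll(1+HR^{-1/3})\log^2H$.

(c) We have $K\sim2\pi wR$, and $\theta_{j+h}-\theta_j=2\pi h/K+o(1)$ uniformly in $j$ and $h$. Moreover, $(\theta_j,r_j)$ equidistributes in $\mathbb T\times I$.

*Proof.* Let $|\theta-\theta_j|\le1/R$. Let $I'\subset I$ be an interval, and let $S$ be an interval within distance $O(H)$ of $s_j$. The region $\{(R+r)e_{s/R}:r\in I',s\in S\}$ lies between two rectangles parallel to $u_\theta$, of lengths $|S|+O(1)$ and widths $|I'|+O(H^2/R)$. The inner one may be empty. For $H^3\le R$, (2.1) gives
$$\#\{i:s_i\in S,\ r_i\in I'\}=|S||I'|+O(D_H(\theta)).$$
So both quantities inside the expectations in (a) are $O(D_H(\theta))$. For the second, replace $\theta_{j+h}$ by $\theta_j$ at total cost $O(H^2/R)$, and sum by parts in $r$. Now average over $\theta$ and $j$. The arcs $|\theta-\theta_j|\le1/R$ have bounded overlap, so (a) follows.

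Part (b) follows by subdividing into steps of length at most $R^{1/3}$.

For (c), take $H=\lfloor R^{1/3}\rfloor$. For $0\le h\le K$, part (a) gives
$$s_{j+h}-s_j=\frac1H\sum_{i=j}^{j+h-1}(s_{i+H}-s_i)+O(H)=h/w+o(R).$$
This proves the first two claims and the equidistribution of $\theta_j$. The second estimate in (a) then gives joint equidistribution. ∎

**Lemma 2.2.** Let $\Omega$ be a convex subset of $\{|x|\le X\}$, where $X\ge2$. Let $\xi\in\mathbb R^2$ and $|t|\ge1$. Then $\Omega$ contains $|\Omega|+O(X)$ lattice points, of which $\kappa|\Omega|+O(X\log X)$ are primitive. Moreover,
$$\sum_{m\in\Omega\cap\mathbb Z^2}e^{2\pi\mathrm i\langle\xi,m\rangle}\ll\frac X{\operatorname{dist}(\xi,\mathbb Z^2)},\qquad \sum_{m\in\Omega\text{ primitive}}e^{2\pi\mathrm i(t|m|+\langle\xi,m\rangle)}\ll|t|^{1/2}X^{3/2}\log X.$$

*Proof.* The counts are classical, and the first sum is bounded by summing geometric series.

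For the second sum, first drop primitivity. Where $|m_1|\le|m_2|$, fix $m_2\neq0$. The second derivative of the phase in $m_1$ has size $\asymp|t|/|m_2|$. Van der Corput's second derivative test bounds the sum over $m_1$ by $O(|tm_2|^{1/2})$. Treating the other region symmetrically gives $O(|t|^{1/2}X^{3/2})$ in total. By Möbius inversion, the primitive sum is $\ll\sum_{l\le X}|lt|^{1/2}(X/l)^{3/2}$, as required. ∎

## 3. Two different periods

For primitive $m\in\mathbb Z^2$ with $\langle m,e_\theta\rangle>0$, put
$$\mathcal N_m(\theta)=\mathbb Z\cap\big(R\langle m,e_\theta\rangle,\ (R+w)\langle m,e_\theta\rangle\big).$$
This set indexes the lattice lines $\langle m,x\rangle=c$ that meet the annulus at angle $\theta$.

**Lemma 3.1.** Let $m$ be primitive, with $|m|$ sufficiently large and $|m|\le R^{1/3}$. Suppose that $|\theta_i-\vartheta_m|\le|m|^{-2}$, and that $\mathcal N_m(\theta)$ is a constant set of $n$ elements for $\theta_i\le\theta\le\theta_i+2|m|/R$. Then
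$$\lambda_{i+n}=\lambda_i+m^\perp,\qquad r_{i+n}=r_i+O(1/|m|).$$

*Proof.* Write $\lambda=\lambda_i$, $q=m^\perp$, $\mathcal N=\mathcal N_m(\theta_i)$ and $c_0=\langle m,\lambda\rangle\in\mathcal N$. The angle of $\lambda+q$ lies in $(\theta_i,\theta_i+2|m|/R]$. So the points of $\Gamma_R$ in the closed sector between $\lambda$ and $\lambda+q$ are exactly the lattice points on the segments $(c/c_0)[\lambda,\lambda+q]$ with $c\in\mathcal N$. For $c=c_0$, these are $\lambda$ and $\lambda+q$.

Let $c\ne c_0$ and $p=(c/c_0)\lambda$. Then $|p-\lambda|<w$ and $c/c_0=1+O(1/R)$. The segment is $p+[0,c/c_0]q$, and the lattice points on its line are $p+(t+\mathbb Z)q$ for some $t$.

Suppose that $\|t\|\le|c/c_0-1|$. Then there is a nonzero lattice vector $v=p-\lambda+O(|m|/R)$. It satisfies $|v|\le w+1$ and $\det(v,m)\ll1/|m|+|m|^2/R$. Hence $\det(v,m)=0$, which is impossible because $m$ is primitive and long.

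So each segment with $c\ne c_0$ contains exactly one lattice point, and that point is interior. This proves that $\lambda_{i+n}=\lambda+q$. Finally,
$$|\lambda+q|-|\lambda|=\langle q,e_{\theta_i}\rangle+O(|m|^2/R)\ll1/|m|.\qquad∎$$

For the rest of this section, fix $d\ge2$ and let $0=k_1<\dots<k_d=k$. Put
$$Z=\min\big(k,\sqrt{R/k}\big),\qquad \eta=(\log Z)^{-1/4},\qquad \varepsilon=\eta^2,\qquad M=\lfloor c_1/\eta\rfloor ,$$
where $c_1=c_1(d,w)>0$ is small. We assume that $Z$ is sufficiently large. Note that
$$Z\le k,\qquad k/R\le Z^{-2},\qquad Z\le R^{1/3}.$$

Call $j$ *good* if there are an integer $n\in[Z^{1/2},Z]$ and a **nonconstant** vector $\sigma\in\{0,1\}^d$ such that, for each $a$,
$$|r_{i+n+\sigma_a}-r_i|\le Z^{-1/2}\qquad\text{whenever }|i-j-k_a|\le3Mn.\tag{3.1}$$

**Proposition 3.2.** $\mathbb P(j\text{ is not good})\ll\eta$.

*Proof.* Let $\mathcal M$ be the set of primitive $m$ with $Q_1<|m|\le Q_2$, where $Q_1=Z^{2/3}$ and $Q_2=Z^{3/4}$. For $m\in\mathcal M$ define
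$$J_m=\{\theta:\varepsilon\le|m|^2(\vartheta_m-\theta)\le2\varepsilon\}\subset\mathbb T,\qquad \Phi_m(s)=R\langle m,e_{s/R}\rangle .$$
Suppose that $m\ne m'$, $|m|\le|m'|$ and $J_m\cap J_{m'}\ne\emptyset$. Then $1\le|\det(m,m')|\le2\varepsilon|m'|/|m|$, so
$$|m'|\ge|m|/(2\varepsilon).\tag{3.2}$$

**Step 1: most $\theta_j$ lie in many of the arcs $J_m$.** Let
$$\nu(\theta)=\#\{m\in\mathcal M:\theta\in J_m\},\qquad L=\kappa\varepsilon\log(Q_2/Q_1)\asymp\eta^{-2}.$$
By Lemma 2.2, the mean of $\nu$ on $\mathbb T$ is $L+O(1)$.

Fix $m$. By (3.2), every longer $m'$ whose arc meets $J_m$ has its argument in the arc $J=J_m+[0,8\varepsilon^3|m|^{-2}]$. This arc has length $(1+8\varepsilon^2)|J_m|$.

The area-preserving map $x\mapsto(\langle x,m\rangle/|m|^2,\det(m,x))$ takes $\mathbb Z^2$ to a lattice with basis $(1,0),(t,1)$, where $0\le t<1$. It takes the sector $\{|x|\le X,\ \arg x\in J\}$ into a disc of radius $O(X/|m|)$ about the origin. After a bounded shear, Lemma 2.2 shows that for $X\ge|m|$ this sector contains
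$$\tfrac12\kappa|J|X^2+O\Big(\frac X{|m|}\log\frac{2X}{|m|}\Big)$$
primitive vectors. Since $|J_{m'}|=\varepsilon|m'|^{-2}$ and $\varepsilon^3\log Z\le1$, partial summation gives
$$\sum_{m'\in\mathcal M,\ |m'|>|m|}|J_m\cap J_{m'}|\le|J_m|\big(\kappa\varepsilon\log(Q_2/|m|)+O(1)\big).$$
Summing over $m$, we find that the mean of $\nu^2$ is at most $L^2+O(L)$. So $\nu$ has variance $O(L)$, and the set $\{\nu<L/2\}$ has measure $O(1/L)$. This set is a union of $O(Q_2^2)=O(R^{1/2})$ arcs. Therefore
$$\mathbb P\big(\nu(\theta_j)<L/2\big)\ll\eta^2.\tag{3.3}$$

**Step 2: few of these arcs are degenerate.** Suppose that $\theta_j\in J_m$. Call $m$ *useful for $j$* if
$$\big\|w|m|\big\|\ge\eta\qquad\text{and}\qquad\|\Phi_m(s_{j+k})-\Phi_m(s_j)\|\ge\eta,\tag{3.4}$$
and *degenerate for $j$* otherwise. We claim that, for $Q_1\le Q\le Q_2$, the expected number of degenerate $m$ with $Q<|m|\le2Q$ is $O(\varepsilon\eta)$.

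Each $m$ in this range has $\mathbb P(\theta_j\in J_m)\ll\varepsilon/Q^2$. By Lemma 2.2 and the Erdős–Turán inequality, only $O(\eta Q^2)$ of them violate the first condition in (3.4). These contribute $O(\varepsilon\eta)$.

For the second condition, put $t_j=s_{j+k}-s_j\asymp k$ and $P=\lceil R/(kQ)\rceil\ge Z$. By the definition of $Z$, we have $\min(k,P)\ll Z^2/Q$. For $0\le h<P$,
$$t_{j+h}-t_j=(t_{j+h}-k/w)-(t_j-k/w)=(s_{j+k+h}-s_{j+k})-(s_{j+h}-s_j).$$
Apply Lemma 2.1(b) to the middle expression if $k\le P$, and to the last one otherwise. This gives $\mathbb E|t_{j+h}-t_j|\ll(Z/Q)\log^2Z$, and hence
$$\mathbb P\big(|t_{j+h}-t_j|>\eta Q\big)\ll Z^{-1/4}.\tag{3.5}$$

Choose the integer $h\in[0,P)$ uniformly and independently of $j$. Since $j+h$ is uniform modulo $K$, we may count violations at $j+h$. By (3.2), at most one $m$ in our range has $\theta_{j+h}\in J_m$. So the event in (3.5) contributes $O(Z^{-1/4})$.

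Now fix $j$ and $m$ such that $\theta_{j+h}\in J_m$ for some $h\in[0,P)$. Both $P/R$ and $k/R$ are $o(\varepsilon/Q^2)$. Thus $\theta_j$ is within $O(\varepsilon/Q^2)$ of $\vartheta_m$, and the expected number of such $m$ is $O(\varepsilon)$. At all points under consideration,
$$\Phi_m'\ll\varepsilon/Q,\qquad-\Phi_m''\asymp Q/R .$$
The function $G(s)=\Phi_m(s+t_j)-\Phi_m(s)$ therefore satisfies $-G'\asymp kQ/R\asymp1/P$ on $[s_j,s_{j+P}]$. So $\|G(s_{j+h})\|<2\eta$ for only $O(\eta P)$ values of $h$. Outside the event in (3.5),
$$\Phi_m(s_{j+h+k})-\Phi_m(s_{j+h})=G(s_{j+h})+O(\varepsilon\eta).$$
This proves the claim.

Summing over $O(\log Z)$ dyadic ranges, the expected number of degenerate $m$ is $O(\eta L)$. By Markov's inequality and (3.3), there are at least $L/4$ useful vectors for $j$, except with probability $O(\eta)$.

**Step 3: useful vectors produce good indices.** Let $H=\lfloor Z^{4/5}\rfloor$. By Step 2 and Lemma 2.1(a), all $j$ outside a set of probability $O(\eta)$ have at least $L/4$ useful vectors and satisfy
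$$|s_{j+k_a+h}-s_{j+k_a}-h/w|\le Z^{1/3}\qquad(|h|\le2H,\ 1\le a\le d).\tag{3.6}$$
Fix such a $j$. It suffices to show that $j+h$ is good for all but $O(\eta H)$ integers $h\in[0,H)$.

Let $m$ be useful for $j$, and put
$$\delta_m=\langle m,u_{\theta_j}\rangle\asymp\varepsilon/|m|,\qquad W=w|m|,\qquad n=\lfloor W\rfloor,\qquad X_a=\Phi_m(s_{j+k_a}).$$
Let $s=s_{j+k_a}+t$ with $|t|\le3H$. Then $\Phi_m'(s)=\delta_m+O(|m|k/R)$, and $H|m|k/R\le Z^{-9/20}$. Also $w\langle m,e_{s/R}\rangle=W+O(|m|^{-3})$. So the interval defining $\mathcal N_m(s/R)$ has endpoints
$$X_a+\delta_mt+O(Z^{-1/3})\qquad\text{and}\qquad X_a+\delta_mt+W+O(Z^{-1/3}).\tag{3.7}$$

For $y\in\mathbb R/\mathbb Z$, let $N_a(y)$ be the number of integers in $(X_a+y,X_a+y+W)$. Call the $2d$ points $-X_a$ and $-X_a-W$ *critical*. Away from them, $N_a$ equals $n+1$ on an arc of length $\{W\}$ and equals $n$ elsewhere. The arcs for $a=1$ and $a=d$ are translates of each other by $X_d-X_1$. By (3.4), $N_1\ne N_d$ on a set of measure
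$$2\min\big(\|W\|,\|X_d-X_1\|\big)\ge2\eta .$$
Hence there is an open arc of length $\eta/d$, free of critical points, on which $N_a=n+\sigma_a$ with $\sigma$ nonconstant. Let $V_m$ be its middle third.

Suppose that a real number $z\in[0,H)$ satisfies $\delta_mz/w\in V_m$. We claim that $j+\lfloor z\rfloor$ is good. Let $|i-j-\lfloor z\rfloor-k_a|\le3Mn$ and $s\in[s_i,s_i+2|m|]$. By (3.6),
$$\delta_m(s-s_{j+k_a})=\delta_mz/w+O(M\varepsilon).$$
Since $M\varepsilon\le c_1\eta$, this stays at distance at least $\eta/(6d)$ from the critical points, provided $c_1$ is small. By (3.7), $\mathcal N_m(s/R)$ is then constant on $[s_i,s_i+2|m|]$ and has $n+\sigma_a$ elements. Also $|\theta_i-\vartheta_m|\le3\varepsilon|m|^{-2}$. Lemma 3.1 now gives (3.1), proving the claim.

It remains to show that most $z$ are covered. Let $L'\ge L/4$ be the number of useful vectors, and for each of them put
$$g_m(z)=\mathbf 1_{V_m}(\delta_mz/w)-\eta/(3d).$$
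Since $H\delta_m$ is large, $g_m$ has mean square $O(\eta)$ and total variation $O(H\delta_m)$ on $[0,H]$. It has an antiderivative of size $O(1/\delta_m)$. Integration by parts gives
$$\frac1H\int_0^Hg_mg_{m'}\,dz\ll\frac{\delta_{m'}}{\delta_m}\ll\frac{|m|}{|m'|}\qquad(|m|<|m'|).$$
By (3.2), the sum $\sum_mg_m$ has mean square $O(\eta L'+\varepsilon L')=O(\eta L')$. At an uncovered $z$, this sum equals $-\eta L'/(3d)$. So the uncovered set has measure $O(H/(\eta L'))=O(\eta H)$. ∎

Let $f_1,\dots,f_d$ be Lipschitz functions on $\mathbb T\times\bar I$, bounded by $1$. For $B\subset[d]=\{1,\dots,d\}$, put
$$F_B(j)=\prod_{a\in B}f_a(\theta_{j+k_a},r_{j+k_a}),\qquad S_{B,M}(j)=\frac1M\sum_{0\le l<M}F_B(j-l).$$

**Corollary 3.3.** $\displaystyle|\mathbb EF_{[d]}|\le\sum_{\emptyset\ne B\subsetneq[d]}\mathbb E|S_{B,M}|+O(\eta)$.

*Proof.* Let $j$ be good, with data $n$ and $\sigma$, and let $B=\{a:\sigma_a=1\}$. Take $j\le t<j+n$ and $0\le l<M$. Since $t+ln=(t-l)+l(n+1)$, iterating (3.1) gives
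$$F_{[d]}(t+ln)=F_{[d]\setminus B}(t)\,F_B(t-l)+O(MZ^{-1/2}),$$
$$S_{B,M}(t+l(n+1))=S_{B,M}(t)+O(MZ^{-1/2}).$$
The integers $t+l(n+1)$ are distinct and lie in $[j,j+Mn+M)$. Therefore
$$\Big|\sum_{j\le i<j+Mn}F_{[d]}(i)\Big|\le M\sum_{j\le t<j+n}|S_{B,M}(t)|+O(\eta Mn)\le\sum_{j\le i<j+Mn}|S_{B,M}(i)|+O(\eta Mn).$$

Now cover $[1,K]$ greedily, as in [KW]. If the current index $j$ is good, take the block $[j,j+Mn)$ and move to $j+Mn$. Otherwise move to $j+1$. By Proposition 3.2, only $O(\eta K)$ indices are skipped. A final incomplete block has length at most $MZ\ll\eta K$. Summing over the blocks proves the corollary. ∎

**Proof of Theorem B.** We may assume that $Y$ is large and that $|f|,|g|\le1$. Apply Corollary 3.3 with $d=2$. By Lemma 2.1(a), each term $\mathbb E|S_{B,M}|$ is $O(M^{-1}\log^2M)$. The first assertion follows, because $M\asymp(\log Z)^{1/4}$ and $Y^{1/2}\le Z\le Y$.

For $C_k(R)$, take $f=g=\mathcal A-\frac12$ and use (1.1). The linear terms are $O(R^{-1/3}\log^2R)$ by Lemma 2.1(a). Letting $R\to\infty$ gives the bound for $C_k$. ∎

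## 4. The limiting maps

Let $e_\theta$ have irrational slope, and let $x\in I$. Among the $v\in\mathbb Z^2$ with $x+\langle v,e_\theta\rangle\in I$ and $\langle v,u_\theta\rangle>0$, choose the one that minimises $\langle v,u_\theta\rangle$. Set
$$T_\theta x=x+\langle v,e_\theta\rangle,\qquad\tau_\theta(x)=\langle v,u_\theta\rangle\ll1 .$$
This is the random model of [LW, §2.2], viewed as a dynamical system. The map $T_\theta$ is the first return map of the irrational flow $z\mapsto z-tu_\theta$ on $\mathbb R^2/\mathbb Z^2$ to the segment $Ie_\theta$. So it is invertible, preserves normalised Lebesgue measure on $I$, and is ergodic. Write $U_\theta f=f\circ T_\theta$, and let $L_0^2$ be the space of mean-zero functions in $L^2(I)$.

The estimates (2.1) give $\sum_l2^{-l/10}D_{2^l}(\theta)<\infty$ for almost every $\theta$. For such $\theta$ they also give, uniformly in $x$,
$$\sum_{0\le h<N}\tau_\theta(T_\theta^hx)=N/w+O_\theta(N^{1/10}).\tag{4.1}$$

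**Lemma 4.1.** As $R\to\infty$, the triple $(\theta_j,r_j,r_{j+1})$ converges in law to $(\theta,x,T_\theta x)$, where $(\theta,x)$ is uniform.

*Proof.* For almost every $(\theta,x)$, the slope is irrational and $x+\langle v,e_\theta\rangle\notin\partial I$ for all $v\in\mathbb Z^2$. Suppose that $(\theta_j,r_j)$ tends to such a point as $R\to\infty$. For each fixed $v$,
$$|\lambda_j+v|-R\to x+\langle v,e_\theta\rangle,\qquad R\big(\arg(\lambda_j+v)-\theta_j\big)\to\langle v,u_\theta\rangle .$$
The numbers $\langle v,u_\theta\rangle$ are distinct, and $\lambda_{j+1}-\lambda_j$ is bounded. Hence $r_{j+1}\to T_\theta x$. Now apply Lemma 2.1(c). ∎

**Lemma 4.2.** Fix $\beta\notin\frac\pi2\mathbb Z$. For almost every $\theta$ and every $\gamma\in(0,\frac14)$, there are primitive $m,m'$ with $1/\gamma\le|m|\le|m'|\le2|m|^7$ such that
$$|m|^2|\vartheta_m-\theta|\le\gamma,\qquad|m'|^2|\vartheta_{m'}-\theta-\beta|\le\gamma,$$
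$$\big\|w|m|-\tfrac12\big\|\le\gamma,\qquad\big\|w|m'|\big\|\le\gamma,\qquad\|\det(m',\mathrm{Rot}_\beta m)\|\ge\tfrac1{20}.$$

*Proof.* It suffices to treat a fixed $\gamma$. We first prove a counting statement.

*Claim.* Fix $\gamma_0>0$. Let $X$ be large in terms of $\gamma$ and $\gamma_0$. Let $J$ be an arc with $X^{-1/3}\le|J|\le1$, let $z\in\mathbb R$, and let $\operatorname{dist}(\xi,\mathbb Z^2)\ge\gamma_0$. Then the region $\Omega=\{X<|x|\le2X,\ \arg x\in J\}$ contains $\gg_\gamma|J|X^2$ primitive $m$ with $\|w|m|-z\|\le\gamma$ and $\|\langle\xi,m\rangle\|\ge\frac1{20}$.

The region $\Omega$ is a difference of two convex sets and has area at least $X^{5/3}$. Put $\psi(m)=0.9-\cos2\pi\langle\xi,m\rangle$. By Lemma 2.2, the sum of the cosines over all lattice points of $\Omega$ is $o(|\Omega|)$. Their sum over the primitive points is therefore at most $(1-\kappa+o(1))|\Omega|$. Writing $\sum^*$ for a sum over the primitive points of $\Omega$, we get
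$$\textstyle\sum^*\psi(m)\ge(1.9\kappa-1-o(1))|\Omega|\ge0.15\,|\Omega| .$$
Take a nonzero continuous function $\chi:\mathbb R/\mathbb Z\to[0,1]$ supported in $\|t\|\le\gamma$. Approximating $\chi$ uniformly by trigonometric polynomials and using Lemma 2.2 gives
$$\textstyle\sum^*\chi(w|m|-z)\psi(m)=\big(\int\chi\big)\sum^*\psi(m)+o(|\Omega|)\gg_\gamma|\Omega|,$$
uniformly in $J$, $z$ and $\xi$. Each term is at most $2$. Since $\cos(\pi/10)>0.9$, only the required vectors give positive terms. This proves the claim.

Now fix an arc $J$ with $|J|\le1$, and let $X$ be large. Apply the claim to the middle half of $J$, with $z=\frac12$ and $\xi=(\cos\beta,-\sin\beta)\notin\mathbb Z^2$. The number $\langle\xi,m\rangle$ is the first coordinate of $\mathrm{Rot}_\beta m$. So we obtain $\gg_\gamma|J|X^2$ vectors $m$, each with $\operatorname{dist}(\mathrm{Rot}_\beta m,\mathbb Z^2)\ge\frac1{20}$.

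For each such $m$, apply the claim again with $X'=X^7$, $z=0$, $\xi=(\mathrm{Rot}_\beta m)^\perp$ and the arc of radius $\gamma/(8X^2)$ about $\vartheta_m+\beta$. These arcs are disjoint, because distinct primitive vectors of length at most $2X$ have arguments at least $1/(4X^2)$ apart. Altogether we obtain $\gg_\gamma|J|X'^2$ distinct vectors $m'$.

The arcs $|\theta+\beta-\vartheta_{m'}|\le\gamma/(8X'^2)$ are likewise disjoint. They lie in $J$, and every $\theta$ in them has the required property. So the set of admissible $\theta$ fills a fixed positive proportion of every short arc. By the Lebesgue density theorem, it has full measure. ∎

**Proposition 4.3.** Fix $\beta\notin\frac\pi2\mathbb Z$. For almost every $\theta$, there is a sequence of integers $N\to\infty$ along which

1. $U_{\theta+\beta}^N\to\mathrm{Id}$ strongly;
2. every weak limit of $U_\theta^N$ on $L^2_0$ has norm at most $\sqrt{19/20}$.

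In particular, $T_\theta$ is weakly mixing for almost every $\theta$.

*Proof.* Take $\theta$ satisfying (4.1), and take pairs $m,m'$ from Lemma 4.2 with $\gamma\to0$. Pass to a subsequence so that $\det(m',\mathrm{Rot}_\beta m)\to y$ modulo $1$. Then $\|y\|\ge\frac1{20}$. Write
$$T=T_\theta,\qquad\rho=\langle m,e_\theta\rangle=|m|+o(1),\qquad\delta=\langle m,u_\theta\rangle=o(1/|m|),\qquad n=\lfloor w\rho\rfloor .$$

*Periods.* For each $c\in\mathbb Z$, exactly one lattice vector $v$ has $\langle m,v\rangle=c$ and $t:=\langle v,u_\theta\rangle\in(0,\rho]$. It satisfies $\langle v,e_\theta\rangle=(c-\delta t)/\rho$. For $c=0$, it is $v=m^\perp$, with $t=\rho$.

Suppose that $\|\rho x\|$ and $\|\rho(w-x)\|$ both exceed $\rho|\delta|$. This excludes a set of $x$ of measure $o(1)$. Then $x+\langle v,e_\theta\rangle\in I$ if and only if $-\rho x<c<\rho(w-x)$. Counting these integers $c$ gives
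$$T^{n+1}x=x-\delta\ \text{ if }\{\rho x\}<\{w\rho\},\qquad T^nx=x-\delta\ \text{ if }\{\rho x\}>\{w\rho\}.\tag{4.2}$$

Let $N$ be the integer nearest to $w|m'|$. Apply the same calculation to $m'$ and $\theta+\beta$. Since $\|w|m'|\|\to0$, it shows that $T_{\theta+\beta}^Nx\to x$ in measure. This proves (1).

*Phases.* Since $\langle m,v\rangle\in\mathbb Z$ for all lattice vectors $v$, we have $\rho Tx\equiv\rho x-\delta\tau_\theta(x)\pmod1$. Also $\delta N^{1/10}\to0$, and
$$\delta N/w=|m||m'|\sin(\vartheta_m-\theta)+o(1)=\det(m',\mathrm{Rot}_\beta m)+o(1).$$
By (4.1), for each fixed $h$ and uniformly in $x$,
$$\rho\,T^{N+h}x\equiv\rho x-y+o(1)\pmod1.\tag{4.3}$$

*Decorrelation.* Let $E$ be the set of $x\in I$ with $\{\rho x\}>\frac12$ and $\{\rho x-y\}<\frac12$. These conditions confine $\rho x$ to an arc of length $\|y\|$. So $\mathbf 1_E$ tends to the constant $\|y\|$ in the weak-∗ sense.

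Let $f,g$ be continuous on $\bar I$ with mean zero, and put $b_h=\int_Ef(T^{N+h}x)\overline{g(x)}\,dx$. Fix $h$, and recall that $\{w\rho\}\to\frac12$. By (4.2) and (4.3), all $x\in E$ outside a set of measure $o(1)$ satisfy
$$T^nx=x-\delta\in E,\qquad T^{N+h+n}x=T^{N+h-1}x-\delta .$$
Substituting $T^nx$ for $x$ in the integral gives $b_h=b_{h-1}+o(1)$. Hence, for every fixed $H$,
$$\limsup|b_0|\le\Big\|\frac1H\sum_{0\le h<H}U_\theta^hf\Big\|_2\|g\|_2 .$$
By ergodicity, $b_0\to0$. Therefore
$$|\langle U_\theta^Nf,g\rangle|\le\|f\|_2\|g\mathbf 1_{I\setminus E}\|_2+o(1)=\sqrt{1-\|y\|}\,\|f\|_2\|g\|_2+o(1).$$
This proves (2), by density. Finally, (2) rules out eigenfunctions in $L^2_0$, which gives weak mixing. ∎

## 5. Proof of Theorem A

We may pass to subsequences and change each $k_a$ by multiples of $K/4$. So assume that $2\pi k_a/K\to\beta_a\in[0,\pi/2)$. Assume also that $(\theta_j,(r_{j+k_a+h})_{a\le d,\,h\in\mathbb Z})$ converges in law, to $(\theta,(x_{a,h}))$ say. Put $x_a=x_{a,0}$. By Lemmas 2.1(c) and 4.1, each pair $(\theta,x_a)$ is uniform, and almost surely
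$$x_{a,h}=T^h_{\theta+\beta_a}x_a.\tag{5.1}$$
Let $\mu_\theta$ be the conditional law of $(x_1,\dots,x_d)$ given $\theta$. The index $j+1$ has the same law as $j$, and $\theta_{j+1}-\theta_j\to0$. So $\mu_\theta$ is invariant under $\prod_aT_{\theta+\beta_a}$ for almost every $\theta$.

**Necessity.** If (1.2) fails, we can choose the subsequence so that $k_a-k_b\equiv h\pmod{K/4}$ for some $a\neq b$ and a fixed $h$. Then $x_a=T^h_{\theta+\beta_b}x_b$ almost surely, so the limit is not uniform.

**Sufficiency.** We use induction on $d$. The case $d=1$ was noted above. For $d\ge2$, the induction hypothesis says that, for almost every $\theta$, every proper subfamily of the coordinates is uniform under $\mu_\theta$. It therefore suffices to prove that
$$\int_{\mathbb T}g_0(\theta)\int\prod_{a=1}^dg_a(x_a)\,d\mu_\theta\,d\theta=0\tag{5.2}$$
for real Lipschitz functions bounded by $1$, where $g_1,\dots,g_d$ have mean zero.

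*Case 1: all the $\beta_a$ are equal.* Reorder the lags and shift $j$, which only translates the limiting variable $\theta$. We may then assume that $0=k_1<\dots<k_d=k$, with $k\to\infty$ and $k=o(R)$. In the notation of §3, both $Z$ and $M$ tend to infinity.

Apply Corollary 3.3 with $f_1=g_0g_1$ and $f_a=g_a$ for $a\ge2$. For fixed $H$, we have $\mathbb E|S_{B,M}|\le\mathbb E|S_{B,H}|+O(H/M)$. For nonempty $B\subsetneq[d]$, the induction hypothesis and (5.1) give
$$\limsup\mathbb E|S_{B,M}|\ll\int_{\mathbb T}\int_{I^B}\Big|\frac1H\sum_{0\le l<H}\prod_{a\in B}g_a(T_\theta^{-l}x_a)\Big|\,dx\,d\theta .$$
For almost every $\theta$, the map $T_\theta$ is weakly mixing, so its Cartesian powers are ergodic. The right side therefore tends to zero as $H\to\infty$. This proves (5.2).

*Case 2: $\beta_b\ne\beta_1$ for some $b$.* Let $B=\{a:\beta_a=\beta_1\}$, and fix a typical $\theta$. Apply Proposition 4.3 at the angle $\theta+\beta_b$, with $\beta=\beta_1-\beta_b$. It gives a sequence $N$ along which $U^N_{\theta+\beta_1}\to\mathrm{Id}$ strongly. Along a subsequence, each $U^N_{\theta+\beta_a}$ converges weakly on $L^2_0$ to a contraction $\Pi_a$, and $\Pi_b$ has norm less than $1$.

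Let $U$ be the unitary operator induced by $\prod_aT_{\theta+\beta_a}$ on $L^2(\mu_\theta)$. By the induction hypothesis, $\mathcal H=\bigotimes_{a\notin B}L^2_0$ embeds isometrically in $L^2(\mu_\theta)$, and $U\mathcal H=\mathcal H$. The function $g=\prod_{a\in B}g_a(x_a)$ satisfies $U^Ng\to g$. Hence its orthogonal projection $\phi$ onto $\mathcal H$ satisfies $U^N\phi\to\phi$.

On $\mathcal H$, however, $U^N$ converges weakly to $\bigotimes_{a\notin B}\Pi_a$, which has norm less than $1$. So $\phi=0$. Thus $g$ is orthogonal to $\prod_{a\notin B}g_a(x_a)$, which proves (5.2).

**The independence conjecture.** For fixed $k$, (5.1) shows that $(\theta_j,r_j,r_{j+k})$ converges in law to $(\theta,x,T_\theta^kx)$. Let $k\to\infty$, and choose $R=R(k)$ so large that $k=o(R)$ and these two laws are at distance $o(1)$. The first law tends to the uniform one by what we have just proved, so the second does too. The conjecture now follows from (1.1). ∎

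## 6. Proof of Theorem C

Passing to a subsequence, assume that $\beta$ converges in $\mathbb T$. For uniform $\theta$, consider the point
$$(\theta,\ Re_\theta,\ Re_{\theta+\beta})\in\mathbb T\times(\mathbb R^2/\mathbb Z^2)^2 .$$
Identify $\mathbb Z^2$ with $\mathbb Z[\mathrm i]$. The Fourier coefficient of the law of this point at $(h,m,m')$ has modulus $|\mathrm J_h(2\pi R|m+e^{-\mathrm i\beta}m'|)|$, where $\mathrm J_h$ is the Bessel function. If $(m,m')\ne(0,0)$, the argument tends to infinity by hypothesis, so the coefficient tends to zero. Hence the point equidistributes.

For $a=1,2$, take $g_a\in C_c(I)$ and $p_a\in C_c(\mathbb R)$. Define the continuous function
$$\Psi_a(\theta,z)=\sum_{v\in\mathbb Z^2}g_a(\langle v-z,e_\theta\rangle)\,p_a(\langle v-z,u_\theta\rangle).$$
Its integral over $z\in\mathbb R^2/\mathbb Z^2$ is $\int g_a\int p_a$. Uniformly in $\theta$,
$$\sum_{j\in\mathbb Z}g_a(r_j)\,p_a(s_j-R\theta)=\Psi_a(\theta,Re_\theta)+o(1).$$

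Let $g_0\in C(\mathbb T)$. Multiply the sum for $a=1$ at $\theta$ by the sum for $a=2$ at $\theta+\beta$, and integrate against $g_0(\theta)\,d\theta$. With $p(y)=\int p_1(t)p_2(t+y)\,dt$, equidistribution gives
$$\frac1R\sum_{j=1}^K\sum_{j'\in\mathbb Z}g_0(\theta_j)g_1(r_j)g_2(r_{j'})\,p(s_{j'}-s_j-R\beta)\longrightarrow\int g_0\int g_1\int g_2\int p,$$
where all integrals are with respect to ordinary Lebesgue measure.

The function $\mathbf 1_{[0,\ell]}$ can be bounded above and below by such functions $p$ with integrals arbitrarily close to $\ell$. Since $K\sim2\pi wR$, the theorem follows for nonnegative products $F=g_0g_1g_2$.

Finally, each $j$ has $O(1)$ partners $j'$, and each $j'$ has $O(1)$ partners $j$. So Lemma 2.1(c) lets us remove the assumption of compact support in $I$. Linear combinations of products are uniformly dense in $C(\mathbb T\times\bar I^2)$, which completes the proof. ∎

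## References

[BK] M. Bordignon and P. Kurlberg, *Area correlations related to lattice points in discs*, arXiv:2607.13659.

[Ch] J. Chaika, *Every ergodic transformation is disjoint from almost every interval exchange transformation*, Ann. of Math. 175 (2012).

[KS] A. B. Katok and A. M. Stepin, *Approximations in ergodic theory*, Russian Math. Surveys 22 (1967).

[KW] Y. Katznelson and B. Weiss, *A simple proof of some ergodic theorems*, Israel J. Math. 42 (1982).

[LW] S. Lester and I. Wigman, *Around the Gauss circle problem: Hardy's conjecture and the distribution of lattice points near circles*, arXiv:2305.03549. Our numbering follows the arXiv version.
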